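\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\vbl}{\mathsf{var}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Partial Rejection Sampling without the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the main theorem of Guo, Jerrum, and Liu:
  general partial rejection sampling is exact, and when $6ep\Delta^2\le 1$ and $3er\Delta\le 1$
  it resamples linearly many events in logarithmically many rounds.
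  The running time follows from a union bound and one linear inequality,
  with no resampling table, no local lemma, and no enumeration of paths.
  The same proof works under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Given independent random variables and $m$ ``bad'' events that are unlikely and have few dependencies,
the Lov\'asz Local Lemma \cite{EL75} says that all of the events can be avoided,
and the algorithm of Moser and Tardos \cite{MT10} finds an assignment that does so.
Guo, Jerrum, and Liu \cite{GJL19} showed how to turn this algorithm into a sampler.
In each round, their \emph{partial rejection sampling} grows the set $\Bad$ of occurring events into a set $\Res$,
and redraws the variables of $\Res$.

Let $p$ bound the probabilities of the bad events, and let $\Delta\ge2$ be the maximum degree of the dependency graph.
Let $r$ bound the probability that the variables an event shares with a given neighbour fail to rule it out.
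The main result of \cite{GJL19} has two parts (Theorems 24 and 25 there).
\begin{itemize}
  \item On every instance, the output follows the product distribution conditioned on avoiding all bad events.
  \item If $6ep\Delta^2\le 1$ and $3er\Delta\le 1$, then $O(m)$ events are resampled in expectation,
    and there are $O(\log m)$ rounds in expectation and with high probability.
\end{itemize}
We prove both parts from scratch, for the same algorithm (see Theorems~\ref{thm:correct} and~\ref{thm:time}).

The main simplification is in the second part.
The original proof traces each member of $\Res$ back to $\Bad$ along an induced path,
and shows that certain events along the path are independent.
It then corrects for conditioning by the local lemma estimate of Haeupler, Saha, and Srinivasan \cite{HSS11},
counts the paths, and sums a series.
We know of no other proof; Moka and Kroese \cite{MK19}, for example, quote the resulting bound.
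We replace all of these steps by two observations.

First, the hypothesis on $r$ makes the local lemma unnecessary.
With probability at least $\theta=1-p-r\Delta$, fresh values for the variables of one event
rule out that event and all its neighbours.
So conditioning on avoiding bad events inflates local probabilities by at most $1/\theta$,
\emph{even if all other variables are fixed} (Lemma~\ref{lem:local}).
Second, once we may fix all other variables, we only need to look one step back.
If an event is neither in $\Bad$ nor next to it, then the other variables decide which of its neighbours enters $\Res$ first,
and the event follows that neighbour with probability at most $r/\theta$.
Therefore
\[
  \Ex\abs{\Res}\le(\Delta+1)\Ex\abs{\Bad}+\frac{r\Delta}{\theta}\Ex\abs{\Res},
\]
and we solve for $\Ex\abs{\Res}$, as one does for the total size of a subcritical branching process.
Paying in full for the neighbours of $\Bad$, and using $r$ only further out, is an idea taken from \cite{GJL19}.
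Lemma~\ref{lem:local} is in the spirit of the ``safe symbol'' arguments for Gibbs measures (see, e.g., \cite{Bri14}).

For the first part we claim brevity but no new principle.
The invariant we use is \cite[Lemma~23]{GJL19}, proved there by comparing entire runs on two resampling tables.
We check it one round at a time, using the two properties of $\Res$ behind \cite[Lemmas 21 and 22]{GJL19}.
Such inductions were used by Guo and Jerrum \cite{GJ18} for hard disks,
and by Feng, Vishnoi, and Yin \cite{FVY18} for their ``conditional Gibbs'' property.
An earlier relative is the randomness recycler of Fill and Huber \cite{FH00}.

As by-products, we obtain a telescoping proof of the exact running time formula for extremal instances
(Theorem~\ref{thm:extremal}), which is derived from generating functions in \cite{GJL19} and in Jerrum's survey \cite{Jer24},
and a better constant for $k$-CNF formulas (Corollary~\ref{cor:cnf}).
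Neither is needed for the main theorem.

Recently, Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26} found an exact sampler for uniform variables on finite domains
that is efficient when $4ep(\Delta+1)^2\le1$, with no condition on $r$; see \cite{Ach26,JMP26} for approximate samplers.
These are different algorithms, and their guarantees do not bound the running time of partial rejection sampling.

\section{General Partial Rejection Sampling}\label{sec:prs}

Let $X_1,\dots,X_n$ be independent random variables with joint distribution $\mu$.
Let $A_1,\dots,A_m$ be the bad events, where $A_i$ is determined by a set $\vbl(A_i)$ of variables.
Distinct $i,j\in[m]$ are \emph{neighbours}, written $i\sim j$, if $\vbl(A_i)$ meets $\vbl(A_j)$.
For $S\subseteq[m]$, let $\partial S$ consist of the indices outside $S$ with a neighbour in $S$, and put
\[
  \Gamma^+(S):=S\cup\partial S,\qquad S^e:=[m]\setminus\Gamma^+(S),\qquad \vbl(S):=\bigcup_{i\in S}\vbl(A_i).
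\]
Let $B(S)$ be the event that no $A_i$ with $i\in S$ occurs, and let $\mu_S:=\mu(\,\cdot\mid B(S))$.
Our target is $\mu_{[m]}$.

For an assignment $\sigma$, let $\Bad(\sigma):=\{i\mid\sigma\in A_i\}$,
and let $\sigma\vert_S$ be the restriction of $\sigma$ to $\vbl(S)$.
We say that $\sigma\vert_S$ \emph{rules out} $A_i$ if none of its extensions lies in $A_i$.
Algorithms~\ref{alg:select} and~\ref{alg:prs} restate Algorithms 5 and 6 of \cite{GJL19}.\footnote{The reader may
take the variables to be discrete. For general ranges, assume that $\Res$ and the events $R_{ij}$ of
Section~\ref{sec:time} are measurable, and read conditioning on a set of variables through Fubini's theorem.}

\begin{algorithm}[ht]
  \caption{The resampling set $\Res(\sigma)$}
  \label{alg:select}
  \begin{enumerate}[itemsep=0.3em,topsep=0.3em,rightmargin=2em]
    \item Set $R\gets\Bad(\sigma)$ and $N\gets\emptyset$.
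    \item While $\partial R\setminus N\ne\emptyset$, list its elements in a fixed order and \emph{examine} each $i$ on the list:
      if $\sigma\vert_R$ rules out $A_i$ for the current $R$, add $i$ to $N$; if not, add $i$ to $R$.
    \item Return $\Res(\sigma):=R$.
  \end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
  \caption{General partial rejection sampling}
  \label{alg:prs}
  \begin{enumerate}[itemsep=0.3em,topsep=0.3em,rightmargin=2em]
    \item Draw $\sigma$ from $\mu$.
    \item While $\Bad(\sigma)\neq\emptyset$, redraw the variables in $\vbl(\Res(\sigma))$ independently.
    \item Return $\sigma$.
  \end{enumerate}
\end{algorithm}

Two properties can be read off Algorithm~\ref{alg:select}.
\begin{enumerate}[label=(P\arabic*)]
  \item\label{P1} $\Res(\sigma)$ contains $\Bad(\sigma)$, and $\sigma\vert_{\Res(\sigma)}$ rules out $A_i$ for all $i\in\partial\Res(\sigma)$.
    Indeed, such an $i$ ends up in $N$, and an event stays ruled out as $R$ grows.
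  \item\label{P2} If $\Bad(\sigma)=\Bad(\sigma')$, then the runs on $\sigma$ and $\sigma'$ make the same decisions
    for as long as $\sigma$ and $\sigma'$ agree on $\vbl(R)$.
    Indeed, an examination reads no other variables.
\end{enumerate}

Let $\sigma_1$ be the initial assignment of Algorithm~\ref{alg:prs}.
For $t\ge1$, let $S_t:=\Res(\sigma_t)$, and obtain $\sigma_{t+1}$ from $\sigma_t$ by redrawing $\vbl(S_t)$.
The algorithm halts at the first $t$ with $S_t=\emptyset$, and both sequences are constant from then on.
Put $S_0:=[m]$.

\begin{lemma}\label{lem:invariant}
  For every $t\ge0$, the distribution of $\sigma_{t+1}$ given $S_0,\dots,S_t$ is $\mu_{S_t^e}$.
\end{lemma}

\begin{proof}
  This holds for $t=0$, as $S_0^e=\emptyset$.
  Let $t\ge1$, condition on $S_0,\dots,S_t$, and write $T=S_{t-1}^e$ and $S=S_t$.
  By induction, $\sigma_t$ is distributed as $\mu$ conditioned on
  \[
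    W:=\{\sigma\in B(T)\mid\Res(\sigma)=S\}.
  \]
  Write assignments as $(x,y)$, where $x$ is the part on $\vbl(S)$, and note that $B(S^e)$ depends only on $y$.
  We claim that $W=F\times B(S^e)$, where $F$ is the set of all $x$ that appear in $W$.

  If $(x,y)\in W$, then $\Bad(x,y)\subseteq S$, so $y\in B(S^e)$.
  Now replace $y$ by any $y'\in B(S^e)$.
  The events in $S$ depend only on $x$, those in $\partial S$ are ruled out by $x$ according to \ref{P1},
  and those in $S^e$ occur under neither assignment.
  Hence $\Bad(x,y')=\Bad(x,y)$, and in particular $(x,y')\in B(T)$.
  Since $R\subseteq S$ throughout the run on $(x,y)$, \ref{P2} gives $\Res(x,y')=S$.
  This proves the claim.

  Thus the $y$-part of $\sigma_t$ has the product distribution conditioned on $B(S^e)$.
  Joining it to a fresh $x$ gives a sample from $\mu_{S^e}$.
\end{proof}

\begin{theorem}\label{thm:correct}
  Conditioned on halting, Algorithm~\ref{alg:prs} returns a sample from $\mu_{[m]}$.
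  If $\mu(B([m]))>0$, then it halts with probability $1$.
\end{theorem}

\begin{proof}
  Given any history $S_0,\dots,S_t$ that ends with its first empty set,
  the output $\sigma_t=\sigma_{t+1}$ has distribution $\mu_{[m]}$ by Lemma~\ref{lem:invariant}.
  By the same lemma, after any history the next assignment lies in $B([m])$ with probability at least $\mu(B([m]))$.
\end{proof}

\section{Running Time Analysis of Algorithm~\ref{alg:prs}}\label{sec:time}

For $i\sim j$, let $R_{ij}$ be the event that the values on $\vbl(A_i)\cap\vbl(A_j)$ have an extension in $A_j$.
Note that $A_j\subseteq R_{ij}$.
Let $\Delta$ be the largest number of neighbours of an event, and put
\[
  p:=\max_i\mu(A_i),\qquad r:=\max_{i\sim j}\mu(R_{ij}),\qquad \theta:=1-p-r\Delta.
\]
The second maximum is over ordered pairs, and is $0$ if there are none.
A \emph{round} is one iteration of the loop in Algorithm~\ref{alg:prs}.

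\begin{theorem}\label{thm:time}
  Let $0<C<1$ be a constant, and suppose that
  \begin{equation}\label{eqn:condition}
    p+2r\Delta<1\qquad\text{and}\qquad \frac{p(\Delta+1)^2}{1-p-2r\Delta}\le C.
  \end{equation}
  Then Algorithm~\ref{alg:prs} resamples at most $\frac{C}{1-C}\,m$ events in expectation.
  It takes $O(\log m)$ rounds and redraws $O(n\log m)$ variables, in expectation and with high probability.

  In particular, all this holds with $C=1/5$ if $\Delta\ge2$, $6ep\Delta^2\le1$, and $3er\Delta\le1$.
\end{theorem}

Assume \eqref{eqn:condition} in the next two lemmas, so that $\theta>r\Delta\ge0$.
The first takes the place of the local lemma.

\begin{lemma}\label{lem:local}
  Let $T\subseteq[m]$ and $j\in[m]$.
  Draw $(x,y)$ from $\mu_T$, where $x$ is the part on $\vbl(A_j)$.
  Then every event $E$ that depends only on $x$ satisfies $\Pr(E\mid y)\le\mu(E)/\theta$.
\end{lemma}

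\begin{proof}
  Given $y$, the part $x$ is a fresh sample conditioned on avoiding the events in $T\cap\Gamma^+(\{j\})$,
  as the other events in $T$ do not involve $x$.
  This condition is met whenever $x$ avoids $A_j$ and all $R_{ji}$ with $i\sim j$, because $A_i\subseteq R_{ji}$.
  These events depend only on $x$, so by a union bound the condition has probability at least $1-p-r\Delta=\theta$.
\end{proof}

\begin{lemma}\label{lem:shrink}
  If $S\subseteq[m]$ and $\sigma$ is drawn from $\mu_{S^e}$, then $\Ex\abs{\Res(\sigma)}\le C\abs{S}$.
\end{lemma}

\begin{proof}
  Write $\Bad=\Bad(\sigma)$ and $\Res=\Res(\sigma)$.
  Only events in $\Gamma^+(S)$ can occur, each with probability at most $p/\theta$ by Lemma~\ref{lem:local}.
  Hence
  \begin{equation}\label{eqn:near}
    \Ex\abs{\Gamma^+(\Bad)}\le(\Delta+1)\Ex\abs{\Bad}\le\frac{p(\Delta+1)^2}{\theta}\abs{S}.
  \end{equation}

  We claim that for every $j\in[m]$,
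  \begin{equation}\label{eqn:far}
    \Pr\big(j\in\Res\setminus\Gamma^+(\Bad)\big)\le\frac r\theta\,\Pr(j\text{ has a neighbour in }\Res).
  \end{equation}
  Condition on $j\notin\Gamma^+(\Bad)$, so that $\sigma$ has distribution $\mu_T$ with $T=S^e\cup\Gamma^+(\{j\})$.
  Condition also on the values $y$ outside $\vbl(A_j)$.
  This determines $\Bad$, since no event in $\Gamma^+(\{j\})$ occurs and all others depend only on $y$.
  Until a neighbour of $j$ enters $R$ in Algorithm~\ref{alg:select},
  the index $j$ is not examined and $\vbl(R)$ is disjoint from $\vbl(A_j)$.
  So by \ref{P2}, $y$ determines whether a neighbour of $j$ ever enters $R$, and if so, the first one $i$ to enter.

  If none enters, then $j\notin\Res$.
  Otherwise $i\in R$ when $j$ is examined, so $j$ is added to $R$ only if $R_{ij}$ holds.
  As $i$ is fixed by $y$, Lemma~\ref{lem:local} bounds the conditional probability of this by $r/\theta$.
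  Averaging over the conditioning proves \eqref{eqn:far}.

  At most $\Delta\abs{\Res}$ indices have a neighbour in $\Res$.
  Summing \eqref{eqn:far} over $j$ and adding \eqref{eqn:near}, we get
  \[
    \Ex\abs{\Res}\le\frac{p(\Delta+1)^2}{\theta}\abs{S}+\frac{r\Delta}{\theta}\Ex\abs{\Res}.
  \]
  Since $\abs{\Res}\le m$ and $\theta-r\Delta=1-p-2r\Delta>0$, the lemma follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
  Lemmas~\ref{lem:invariant} and~\ref{lem:shrink} give $\Ex\abs{S_t}\le C^tm$,
  and summing over $t\ge1$ bounds the expected number of resampled events.
  The number $K$ of rounds satisfies
  \[
    \Pr(K\ge t)=\Pr(S_t\neq\emptyset)\le\min\{1,C^tm\}.
  \]
  Hence $\Ex K\le\log_{1/C}m+\frac1{1-C}$,
  and $K\le\log_{1/C}(m/\varepsilon)$ with probability at least $1-\varepsilon$.
  Each round redraws at most $n$ variables.

  Finally, if $\Delta\ge2$, $6ep\Delta^2\le1$, and $3er\Delta\le1$,
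  then $p(\Delta+1)^2\le\frac{9}{24e}$ and $p+2r\Delta\le\frac{17}{24e}$.
  So the ratio in \eqref{eqn:condition} is at most $\frac{9}{24e-17}<\frac15$.
\end{proof}

\section{Applications of Algorithm~\ref{alg:prs}}

\subsection{Extremal Instances}

An instance is \emph{extremal} if $A_i\cap A_j=\emptyset$ whenever $i\sim j$.
An occurring event then rules out all its neighbours, so $\Res=\Bad$.
Algorithm~\ref{alg:prs} becomes the parallel Moser--Tardos algorithm,
and Theorem~\ref{thm:correct} becomes \cite[Theorem~8]{GJL19}.

Let $q_I:=\mu(\Bad=I)$ for $I\subseteq[m]$.
The next formula gives \cite[Theorem~13]{GJL19} on summing over $i$;
the upper bound goes back to Kolipaka and Szegedy \cite{KS11}.
(Those papers define $q_I$ by its inclusion--exclusion expansion.)

\begin{theorem}\label{thm:extremal}
  On an extremal instance with $q_\emptyset>0$,
  the expected number of times that $A_i$ is resampled is $q_{\{i\}}/q_\emptyset$.
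\end{theorem}

\begin{proof}
  For $S\subseteq[m]$, put
  \[
    g(S):=\frac{\mu\big(A_i\cap B(S^e\setminus\{i\})\big)}{\mu(B(S^e))},\qquad
    h(S):=\begin{cases}g(S)&\text{if }i\in S^e,\\0&\text{otherwise.}\end{cases}
  \]
  By Lemma~\ref{lem:invariant}, $g(S_t)=h(S_t)+\Pr(i\in S_{t+1}\mid S_t)$.

  For $i\notin I$ we have $q_Ih(I)=q_{I\cup\{i\}}$.
  Indeed, if $i\in\partial I$, both sides vanish.
  If $i\in I^e$, note that $A(I):=\bigcap_{j\in I}A_j$ excludes the events in $\partial I$
  and shares no variable with those in $I^e$.
  So $q_I=\mu(A(I))\,\mu(B(I^e))$ and $q_{I\cup\{i\}}=\mu(A(I))\,\mu\big(A_i\cap B(I^e\setminus\{i\})\big)$.

  Using Lemma~\ref{lem:invariant} again, together with $h(I)=0$ for $i\in I$, we obtain
  \[
    \Ex\big(h(S_{t+1})\mid S_t=S\big)
    =\sum_{I\subseteq\Gamma^+(S)}\frac{q_Ih(I)}{\mu(B(S^e))}
    =\sum_{I\subseteq\Gamma^+(S)\setminus\{i\}}\frac{q_{I\cup\{i\}}}{\mu(B(S^e))}=g(S).
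  \]
  Therefore $\Pr(i\in S_{t+1})=\Ex h(S_{t+1})-\Ex h(S_t)$.
  The function $h$ is bounded, and almost surely $S_t$ is eventually empty by Theorem~\ref{thm:correct}.
  So the sum over $t\ge0$ telescopes to $h(\emptyset)-h([m])=q_{\{i\}}/q_\emptyset$.
\end{proof}

\subsection{\texorpdfstring{$k$}{k}-CNF Formulas}

Take a formula with $m$ clauses, each on exactly $k$ distinct variables.
Suppose that each variable is in at most $d$ clauses,
and that clauses with a common variable have at least $s$ in common.
The weaker hypothesis \eqref{eqn:condition} improves the constant $6e$ of \cite[Corollary~30]{GJL19} to $5$.

\begin{corollary}\label{cor:cnf}
  If $2\le d\le 2^{k/2}/5$ and $s\ge\min\{\log_2(dk),k/2\}$,
  then Algorithm~\ref{alg:prs} returns a uniformly random satisfying assignment
  after resampling at most $4m$ clauses in expectation.
\end{corollary}

\begin{proof}
  Let $\mu$ be uniform, and let the bad events be the violations of the clauses.
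  We may lower $s$ to the real number $\min\{\log_2(dk),k/2\}$.
  With $z:=2^{-s}$, we have $p\le z^2$ and $r\le z$.
  Counting shared variables gives $\Delta\le(d-1)k/s$, so $\Delta+1\le dk/s$.
  If $s=k/2$, then $z(\Delta+1)\le2d\,2^{-k/2}\le2/5$.
  If $s=\log_2(dk)$, then $z(\Delta+1)\le1/s\le2/5$, since the bounds on $d$ force $k\ge7$.
  In both cases $p(\Delta+1)^2\le4/25$ and $p+2r\Delta\le2z(\Delta+1)\le4/5$.
  Now apply Theorem~\ref{thm:correct}, and Theorem~\ref{thm:time} with $C=4/5$.
\end{proof}

\end{document}
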